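\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Theorem}{Theorem}\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{Example}[Lemma]{Example}
\def\cm{\mathfrak m}\def\cj{\mathfrak j}\def\cp{\mathfrak p}\def\cq{\mathfrak q}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cQ{\mathcal Q}
\def\cF{\mathcal F}\def\cW{\mathcal W}\def\P{\mathbb P}
\def\Fitt{\operatorname{Fitt}}\def\Spec{\operatorname{Spec}}
\def\im{\operatorname{im}}\def\coker{\operatorname{coker}}
\def\Sym{\operatorname{Sym}}\def\Tor{\operatorname{Tor}}

\title[Decomposability of rectangular matrices]{Decomposability of rectangular matrices: the exact scope of the criterion by minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

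\begin{document}
\maketitle\setcounter{tocdepth}{1}
\begin{abstract}
Let $A$ be an $m\times n$ matrix of power series whose ideal of maximal minors is a product $J_1\cdots J_r$. For square matrices with coprime factors, Kerner and Vinnikov showed that the $(m-1)$-minors decide whether $A$ is equivalent to a corresponding block-diagonal matrix.

For rectangular matrices and ideals in separate sets of variables, we determine exactly when this criterion is valid. It holds iff each $J_i$ is \emph{strict}: every surjection between modules with Fitting ideal $J_i$ is an isomorphism. Strictness is also sufficient after flat pull-back, which includes the original theorem. All radical ideals generated by quadrics are strict, and so are all ideals of height at least three without short quadratic relations. A Cohen--Macaulay ideal of height two is strict iff it is generically a complete intersection. A prime ideal need not be strict. For $m=r$ the criterion holds for arbitrary transversal ideals.
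\end{abstract}
\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field, of any characteristic unless stated otherwise. Base rings are Noetherian and modules are finitely generated. Over a local ring, $\cm$ is the maximal ideal and $\mu(M)$ is the minimal number of generators of $M$.

\subsection{Setup}
Let $A$ be an $m\times n$ matrix over $R=k[[x_1,\dots,x_p]]$, and let $M=\coker A$. The minors of sizes $m$ and $m-1$ generate the ideals $\Fitt_0M$ and $\Fitt_1M$. Fix non-zero proper ideals $J_1,\dots,J_r$, with $r\ge2$. We say that $M$ \emph{decomposes} if $M=\bigoplus M_i$ with $\Fitt_0M_i=J_i$. Equivalently, invertible row and column operations bring $A$ to a block-diagonal form whose blocks have the ideals of maximal minors $J_i$. Expanding the minors of such a form gives the necessary condition
\begin{equation}\tag{$\star$}\label{star}
\Fitt_0M=J_1\cdots J_r,\qquad \Fitt_1M\subseteq\sum_i\prod_{j\ne i}J_j .
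\end{equation}
Kerner and Vinnikov proved that \eqref{star} is sufficient when $A$ is square, $r=2$, and $J_i=(f_i)$ are coprime \cite[Theorems 3.4 and 4.4]{KV1}.

\smallskip
{\bf Problem.} \emph{For which ideals $J_1,\dots,J_r$ does \eqref{star} force $M$ to decompose?}
\smallskip

One would like the answer to be ``whenever the ideals meet transversally''. This is false. The matrix
\[
\begin{pmatrix}x&y&0&y\\0&x&y&0\\0&0&0&z\end{pmatrix}
\]
satisfies \eqref{star} for $J_1=(x,y)^2$ and $J_2=(z)$, but its cokernel does not decompose (\S\ref{necessity}). Erasing the upper right entry makes it block-diagonal and changes none of the Fitting ideals. So the ideals themselves have to be restricted.

\subsection{Strict ideals}
\begin{Definition}
A module $M$ over a local ring is \underline{strict} if $\Fitt_0(M/L)\ne\Fitt_0M$ for every non-zero submodule $L$. An ideal $J$ is \underline{$d$-strict} if every module $M$ with $\Fitt_0M=J$ and $\mu(M)\le d$ is strict. It is \underline{strict} if this holds for all $d$.
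\end{Definition}
In terms of matrices, take a matrix whose maximal minors generate $J$. Strictness says that any new column which does not enlarge this ideal is a combination of the old columns. Every ideal is $1$-strict.

The following condition involves only the generators of $J$. A \emph{short relation} of $J$ is a collection $g_1,\dots,g_6\in J$ such that $g_1g_2+g_3g_4+g_5g_6\in\cm J^2$, while the corresponding element of $\Sym^2(J/\cm J)$ is non-zero.

\subsection{Relative position of the ideals}
Call $J_1,\dots,J_r$ \emph{independent} if there is a regular sequence in $\cm$, divided into groups $y^{(1)},\dots,y^{(r)}$, such that $J_i=\cj_iR$ for some ideals $\cj_i\subset S_i=k[[y^{(i)}]]$. In this case put
\[
\Lambda_i=R/(y^{(j)}:\ j\ne i).
\]
For example, two coprime principal ideals are independent, with $y^{(i)}=f_i$. If the whole sequence is a system of coordinates, we say that the ideals are in \emph{separated variables}. Then $\Lambda_i=S_i$.

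More generally, call the ideals \emph{transversal} if $J_i^a\cap\mathfrak b=J_i^a\mathfrak b$ for all $i$ and $a$, and for every sum $\mathfrak b$ of powers of some of the other ideals $J_j$.

\subsection{Contents of the paper}
The main result is proved in \S\ref{indep}.

\begin{Theorem}\label{A}
Let $J_1,\dots,J_r$ be independent and let $d\ge1$.
\begin{enumerate}
\item Suppose each ideal $J_i\Lambda_i\subset\Lambda_i$ is $d$-strict. Then every module $M$ that satisfies \eqref{star} and $\mu(M)\le d+r-1$ decomposes.
\item In separated variables the converse holds. In particular, \eqref{star} implies decomposability for all matrices iff all the ideals $\cj_i$ are strict.
\item Suppose $J_2,\dots,J_r$ are principal and $J_1$ is arbitrary. Then every $M$ satisfying \eqref{star} is an extension
\[
0\to M_1\to M\to M_2\oplus\dots\oplus M_r\to0,
\]
with $\Fitt_0M_i=J_i$ and $\mu(M)=\sum\mu(M_i)$.
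\end{enumerate}
\end{Theorem}
Principal ideals are strict, so part 1 contains the theorem of \cite{KV1}. Section \ref{strict} shows which other ideals it applies to.

\begin{Theorem}\label{B}
Let $\cj$ be a non-zero proper ideal of a power series ring $S$ over $k$.
\begin{enumerate}
\item Suppose $\cj$ has no short relations, and $\mu(\cj_\cp)\le2$ for all primes $\cp$ of height two. Then $\cj T$ is strict for every flat local $S$-algebra $T$ with residue field $k$.
\item If $S/\cj$ is Cohen--Macaulay of codimension two, then $\cj$ is strict iff it is generically a complete intersection.
\item If $\cj$ is radical and generated by quadratic forms, then it is strict.
\item In characteristic zero there exist $S$ and a prime ideal $\cj\subset S$ of height two that is not $2$-strict.
\end{enumerate}
\end{Theorem}
Thus the criterion fails even for a reduced irreducible germ and a hyperplane in separated variables.

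In \S\ref{transv} we weaken independence to transversality, in the cases where all the blocks are single rows.

\begin{Theorem}\label{C}
Let $J_1,\dots,J_r$ be transversal and let $M$ satisfy \eqref{star}. Suppose that either
\begin{enumerate}
\item[(a)] $\mu(M)\le r$, or
\item[(b)] each $J_i$ has height at least three and no short relations.
\end{enumerate}
Then $M\cong\bigoplus R/J_i$.
\end{Theorem}
In case (a) nothing is assumed about the individual ideals. We do not know whether Theorem \ref{A} has an analogue for all transversal ideals. The weaker assumption $J_1\cap J_2=J_1J_2$ is not enough, even for strict ideals (Example \ref{axes}).

\subsection{A brief overview of earlier work}
In \cite{KV2} the square criterion is extended to commutative rings and to any number of pairwise coprime factors. The rectangular problem is posed there and postponed to a sequel. The authors indicate that it should involve the cohomology of a determinantal complex of $A$ modulo its maximal minors. Strictness is an exactness condition of this kind, see \S\ref{adjoint}. The note \cite{K} quotes a rectangular criterion from an early version of \cite{KV2}, under the additional assumption $\ker A\subseteq\Fitt_0(M)R^n$. We impose no condition on $\ker A$.

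Our method is to blow up the ideals $J_i$, apply the square criterion, and descend the resulting decomposition. The passage to a square matrix is Lipman's lemma \cite{Li}. The descent combines the classical rigidity of families over a projective base with a form of Hironaka's division. Theorem \ref{B}(1) uses the fact that three-term Pl\"ucker relations detect decomposable forms \cite{EM,KPRS}. The example in Theorem \ref{B}(4) is a generic Bourbaki ideal, constructed in the spirit of \cite{Br}.

\section{Preliminaries and background}
In this section $T$ is a local ring and $M=F/N$, where $F=T^m$.

\subsection{The adjoint map}\label{adjoint}
Put $J=\Fitt_0M$ and fix generators of $N$. Define
\[
\theta:M\to(T/J)^q,\qquad v\mapsto\big(\det(v,n_2,\dots,n_m)\big),
\]
where $(n_2,\dots,n_m)$ runs over the tuples of generators. For a square matrix, $\theta$ is given by the adjoint matrix. Its formation commutes with base change.

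The ideal $\Fitt_0(M/Tv)$ is generated by $J$ and the entries of $\theta(v)$. Hence \emph{$M$ is strict iff $\theta$ is injective.} In particular, an element that is regular on $T/J$ is regular on any strict module with Fitting ideal $J$.

\begin{Lemma}\label{fibre}
Let $B\to T$ be a local homomorphism such that $T/J$ is flat over $B$. Suppose $M/\cm_BM$ is strict over $T/\cm_BT$. Then $M$ is flat over $B$, and $M/\mathfrak bM$ is strict over $T/\mathfrak bT$ for every proper ideal $\mathfrak b\subset B$.
\end{Lemma}
\begin{proof}
The target of $\theta$ is $B$-flat, and $\theta$ is injective modulo $\cm_B$. By \cite[Theorem 22.5]{Ma}, $\theta$ is injective and its cokernel is $B$-flat. Both assertions follow.
\end{proof}

\subsection{Principal Fitting ideals}
The next lemma is known, see \cite{Li,KV1,KV2}. We include a short proof.

\begin{Lemma}\label{square}
Suppose $\Fitt_0M=(f)$, where $f$ is a non-zero divisor.
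\begin{enumerate}
\item The module $N$ is free of rank $m$, and $M$ is strict.
\item Suppose $f=f_1\cdots f_r$, where $f_i\in\cm$ and $f_j$ is regular on $T/(f_i)$ for $j\ne i$. If $\Fitt_1M\subseteq\sum(f/f_i)$, then $M=\bigoplus M_i$, where $M_i=0:_Mf_i$ and $\Fitt_0M_i=(f_i)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Some maximal minor generates $(f)$. By Cramer's rule its columns generate $N$. Let $A$ be the resulting square matrix, normalized so that $\det A=f$. If $\operatorname{adj}(A)v=fw$, then $v=Aw$. So $\theta$ is injective.

2. Fix $i$ and put $h=f/f_i$. Write $\operatorname{adj}A=hB+f_iB'$. Multiplying by $A$ gives $AB=f_iP$ and $AB'=h(1-P)$ for some matrix $P$. Hence $M=(0:f_i)+(0:h)$. The sum is direct, because $M$ has projective dimension one and $(f_i,h)$ has grade two.

Both summands are torsion modules of projective dimension at most one. So their Fitting ideals are principal, say $(d)$ and $(d')$, with $dd'=f$. Here $d$ divides a power of $f_i$, and $d'$ divides a power of $h$. This forces $f_i\mid d$ and $h\mid d'$, so $(d)=(f_i)$.

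The projections onto the various $M_i$ are orthogonal. The complement of $\bigoplus M_i$ has unit Fitting ideal, so it is zero.
\end{proof}

\subsection{Two splitting lemmas}
\begin{Lemma}\label{split}
Let $N\subseteq K\subseteq F$, where $K$ is free of rank $m$ and the inclusion $K\to F$ has determinant $f\in\cm$. Put $L=K/N$ and $J=\Fitt_0L$. Suppose that $f$ is regular on $T$ and on $T/J$, that $L/fL$ is strict over $T/(f)$, and that $\Fitt_1M\subseteq(f)+J$. Then $M=L\oplus(0:_Mf)$.
\end{Lemma}
\begin{proof}
Let $v\in F$. Then $fv\in K$. Computing determinants in $K$ and in $F$, we have
\[
{\det}_K(fv,n_2,\dots,n_m)={\det}_F(v,n_2,\dots,n_m)\in(f)+J\qquad(n_l\in N).
\]
Strictness of $L/fL$ gives $fv\in N+fK$. Hence $M=L+(0:_Mf)$.

Let $\theta_L$ be the adjoint map of $L$. Any element of $\ker\theta_L$ has the form $fw$, again by strictness of $L/fL$. Since $f$ is regular on $T/J$, also $w\in\ker\theta_L$. By Nakayama's lemma $\ker\theta_L=0$. So $f$ is regular on $L$, and the sum is direct.
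\end{proof}

\begin{Lemma}\label{cover}
Let $\pi:M\to\bigoplus M_i$ be an isomorphism modulo $\cm$. Suppose each $J_i=\Fitt_0M_i$ is non-zero, proper and $\mu(M_i)$-strict. Suppose also that $\Fitt_0M=\prod J_i$ and that $\bigotimes J_i\to\prod J_i$ is bijective. Then $\pi$ is an isomorphism.
\end{Lemma}
\begin{proof}
Take minimal presentations $M_i=F_i/N_i$. We may assume that $F=\bigoplus F_i$ and $N\subseteq\bigoplus N_i$. Suppose this inclusion is proper. Then some non-zero map $\xi=\sum\xi_i:\bigoplus N_i\to T/\cm$ kills $N$.

If $\xi_i\ne0$, strictness gives $\Fitt_0(F_i/\ker\xi_i)\subsetneq J_i$. Choose a non-zero map $\lambda_i:J_i\to T/\cm$ that kills this smaller ideal. If $\xi_i=0$, choose any non-zero $\lambda_i$. In both cases the alternating form $\omega_i=\lambda_i\circ\det$ on $N_i/\cm N_i$ satisfies $\xi_i\wedge\omega_i=0$.

Hence $\omega=\omega_1\wedge\dots\wedge\omega_r$ satisfies $\xi\wedge\omega=0$, and so $\omega$ vanishes on $N$. By Laplace expansion, $\omega=(\bigotimes\lambda_i)\circ\det$. Thus a non-zero functional on $\prod J_i$ kills $\Fitt_0M$, a contradiction.
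\end{proof}

\section{Decomposability for independent ideals}\label{indep}
In this section all complete local rings are $k$-algebras with residue field $k$. For a scheme $Z$ over $\Spec R$, we write $M_Z$ for the pull-back of $M$.

\subsection{Preparations: descent from a blow-up}
\begin{Lemma}\label{descent}
Let $S$ be a power series ring, and let $Y\to\Spec S$ be the blow-up of a non-zero ideal. Let $S\to R$ be a local homomorphism to a complete local ring, and put $Z=Y\times_S\Spec R$. Let $M$ be an $R$-module, and let $\cQ$ be a direct summand of $M_Z$ that is flat over $Y$. Then the projection $M_Z\to\cQ$ is the pull-back of a surjection of $R$-modules $M\to Q$.
\end{Lemma}
\begin{proof}
{\bf Step 1.} Let $E$ be the reduced closed fibre of $Y$. Since $S$ is normal, $H^0(Y,\cO)=S$ and $E$ is connected. So $H^0(E,\cO)=k$.

The restriction of $M_Z$ to $E\times_S\Spec R$ is $(M/\cm_SM)\otimes_k\cO_E$. All its endomorphisms come from $M/\cm_SM$. Therefore the restricted projection is pulled back from a surjection $M/\cm_SM\to Q_0$.

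{\bf Step 2.} Write $R$ as a quotient of $S[[w]]$, for a tuple of variables $w$. Write $M$ as a quotient of $F=S[[w]]^m$, with basis $e_1,\dots,e_m$. Choose a set $\Sigma$ of monomials $w^\alpha e_j$ such that, for each $n$, its members of degree $n$ form a basis of $(w)^nQ_0/(w)^{n+1}Q_0$. For a ring $C$, let $W(C)\subseteq C[[w]]^m$ consist of the series supported on $\Sigma$.

Take an affine open set $\Spec B\subseteq Y$ and put $C=B/\cm_S^\nu B$, with $\nu\ge1$. Let $Q_C$ be the $(w)$-adic completion of the module of sections of $\cQ$ over $\Spec(C\otimes_SR)$. This is a $C[[w]]$-module, flat over $C$.

Let $\mathfrak n$ be the nilradical of $C$. By Step 1, $Q_C/\mathfrak nQ_C$ is the completion of $Q_0\otimes_kC/\mathfrak n$. So the natural map $W(C)\to Q_C$ is bijective modulo $\mathfrak n$. Here $\mathfrak nW(C)=\mathfrak n^\Sigma$, because $\mathfrak n$ is finitely generated. Since $\mathfrak n$ is nilpotent and $Q_C$ is flat, $W(C)\to Q_C$ is bijective.

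{\bf Step 3.} For $v\in F$, expand the image of $v$ in each $Q_C$ as an element of $W(C)$. By uniqueness, these expansions are compatible as $B$ and $\nu$ vary. By the theorem on formal functions \cite[III.11.1]{Ha}, their coefficients lie in
\[
\varprojlim H^0(Y,\cO/\cm_S^\nu\cO)=S .
\]
We obtain $\rho(v)\in W(S)\subseteq F$ such that $v-\rho(v)$ vanishes in every $Q_C$. By Krull's intersection theorem, the corresponding section of $\cQ$ has zero germ at every closed point of $Z$. Hence this section is zero.

{\bf Step 4.} Let $K=\ker(F\to H^0(Z,\cQ))$. Then $Q=F/K$ is a quotient of $M$. If $v$ maps to zero in $Q_0$, then $\rho(v)\in\cm_SF$, and so $v\in K+\cm_SF$. Thus $Q/\cm_SQ=Q_0$.

Consequently the surjection $Q_Z\to\cQ$ is bijective on the fibre over each closed point of $Y$. As $\cQ$ is $Y$-flat, the kernel restricts to zero on these fibres. By Nakayama's lemma the kernel is zero.
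\end{proof}

\subsection{Strictness is sufficient}\label{sufficiency}
We prove parts 1 and 3 of Theorem \ref{A} in a setting that is stable under blowing up.

Let $B_1,\dots,B_r$ be complete local rings with proper ideals $\cj_i\subset B_i$. For each $i$, assume that either $\cj_i$ is generated by a non-zero divisor $f_i$, or $B_i$ is a power series ring and $\cj_i\ne0$. Let $R$ be a complete local ring, flat over $B_1\widehat\otimes\cdots\widehat\otimes B_r$. Put
\[
J_i=\cj_iR,\qquad B^{(i)}=\widehat{\bigotimes}_{j\ne i}B_j,\qquad \Lambda_i=R/\cm_{B^{(i)}}R .
\]
The situation of Theorem \ref{A} is the case $B_i=S_i$, since a regular sequence defines a flat map.

By flatness, $J_i\otimes_Rk=\cj_i\otimes_{B_i}k$ and $\bigotimes J_i=\prod J_i$. Moreover, $R/J_i$ is flat over $B^{(i)}$. In particular, each $J_j$ with $j\ne i$ contains an element regular on $R/J_i$.

Assume that each $J_i\Lambda_i$ is $d$-strict. Lemma \ref{fibre} then gives:
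\begin{itemize}
\item[$(\dagger)$] If $\Fitt_0L=J_i$ and $\mu(L)\le d$, then $L$ is strict and flat over $B^{(i)}$. Moreover, $L/fL$ is strict over $R/(f)$ for every $f\in\cm_{B^{(i)}}$.
\end{itemize}
For principal $\cj_i$ this holds with no bound on $\mu(L)$, by Lemma \ref{square}.

\begin{proof}[Proof of Theorem \ref{A}, parts 1 and 3]
We use induction on the number $s$ of non-principal ideals $\cj_i$. The case $s=0$ is Lemma \ref{square}. Suppose $\cj_1$ is not principal. Let $Y$ be its blow-up and put $Z=Y\times_{B_1}\Spec R$.

{\bf Step 1. Decomposition on $Z$.} Let $z\in Z$ be a closed point, with image $y\in Y$. Replace $B_1$ by $\widehat\cO_{Y,y}$ and $R$ by $R'=\widehat\cO_{Z,z}$. This preserves the flatness assumption and the rings $\Lambda_j$ for $j\ne1$, and it makes $\cj_1$ principal. By induction,
\[
M\otimes R'=\bigoplus M_j',\qquad \Fitt_0M'_j=J_jR' .
\]
All the summands are non-zero, so $\mu(M'_j)\le d$. By $(\dagger)$ they are strict. Hence $J_j$ contains an element regular on $M'_l$ for each $l\ne j$, and so $M'_j$ is the submodule annihilated by $J_j$.

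It follows that $M_Z=\bigoplus\cM_j$, where $\cM_j=0:_{M_Z}J_j$. For $j\ne1$ the sheaf $\cM_j$ is flat over $Y$, again by $(\dagger)$.

{\bf Step 2. Descent.} By Lemma \ref{descent}, for each $j\ne1$ there is a quotient $M\to M_j$ that pulls back to $\cM_j$. We claim that $\Fitt_0M_j=J_j$.

The two ideals agree outside $V(J_1)$, and $J_1$ contains an element regular on $R/J_j$. Hence $\Fitt_0M_j\subseteq J_j$. They generate the same ideal in $R'$, and $J_j\otimes k\to J_jR'\otimes k$ is bijective. Nakayama's lemma proves the claim.

The map $M\to\bigoplus_{j\ne1}M_j$ is surjective, because it is surjective at $z$.

{\bf Step 3. The case $s=1$.} Put $f=f_2\cdots f_r$ and write $M=F/N$. Let $K$ be the kernel of $F\to\bigoplus_{j\ne1}M_j$. By Lemma \ref{square}, $K$ is free, and its inclusion in $F$ has determinant $f$ up to a unit. So $L=K/N$ has Fitting ideal $J_1$.

The map $K\otimes R'\to F\otimes R'$ is injective, since $f$ is regular on $R'$. Therefore $L\otimes R'=M_1'$ and $\mu(L)=\mu(M'_1)$. For $s=1$ we have not yet used the strictness of $J_1\Lambda_1$, nor any bound on $\mu(M)$. So part 3 is proved.

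Under the assumptions of part 1 we have $\mu(L)\le d$, so $L/fL$ is strict by $(\dagger)$. Condition \eqref{star} gives $\Fitt_1M\subseteq(f)+J_1$. By Lemma \ref{split}, $M\cong L\oplus\bigoplus_{j\ne1}M_j$.

{\bf Step 4. The case $s\ge2$.} Apply Steps 1 and 2 to another non-principal ideal. This gives the missing quotient $M\to M_1$, with $\Fitt_0M_1=J_1$.

The module $M_1\otimes R'$ has principal Fitting ideal $J_1R'$, so it is strict. Hence each $M'_j$ with $j\ne1$ maps to zero in it. Thus $M_1'\to M_1\otimes R'$ is surjective, and it is bijective because $M'_1$ is strict.

Therefore $M\to\bigoplus_jM_j$ becomes bijective over $R'$. So it is bijective modulo $\cm$, and $\mu(M_j)\le d$ for all $j$. By $(\dagger)$ and Lemma \ref{cover}, it is an isomorphism.
\end{proof}

\subsection{Strictness is necessary}\label{necessity}
\begin{proof}[Proof of Theorem \ref{A}, part 2]
Suppose $\cj_1$ is not $d$-strict. Then there are a matrix $C$ over $S_1$, with at most $d$ rows, and a column $v\notin\im C$, such that both $C$ and $(C\ v)$ have the ideal of maximal minors $\cj_1$. Let $g_1,\dots,g_t$ be minimal generators of $J_2$. Put
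\begin{equation}\label{bad}
A'=\begin{pmatrix}C&v&0&\cdots&0\\0&g_1&g_2&\cdots&g_t\end{pmatrix},\qquad M=\coker A'\oplus\bigoplus_{j\ge3}R/J_j .
\end{equation}
Then $\mu(M)\le d+r-1$.

The module $M$ surjects onto $\coker(C\ v)\oplus\bigoplus_{j\ge2}R/J_j$. So its Fitting ideals are contained in those of this direct sum. The minors that use only columns of $C$ and one column from each further block show that $\Fitt_0M\supseteq\prod J_j$. Hence \eqref{star} holds.

Suppose $M$ decomposes. Then $M=(0:J_2)+(0:J')$, where $J'=\prod_{j\ne2}J_j$. The last row of $A'$ defines a surjection $M\to R/J_2$. It kills $0:J'$, because $J'$ contains an element regular on $R/J_2$. So there is a column $(w,u)^T$, with $u\in R$ a unit, whose class in $\coker A'$ is killed by $J_2$. In particular,
\[
g_1w=Cb+c_1v,\qquad g_1u=\sum c_lg_l
\]
for some $b$ and $c_l$. The generators $g_l$ are minimal, so $c_1$ is a unit. Setting all the variables outside $y^{(1)}$ to zero gives $v\in\im C$, a contradiction.
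\end{proof}

\section{Strict ideals}\label{strict}
\subsection{Ideals without short relations}
\begin{Lemma}\label{types}
Let $T$ be local and $M=T^m/N$. Suppose $J=\Fitt_0M$ is non-zero and has no short relations. Then at least one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] There are $a_1,\dots,a_{m-1}\in N$ such that $\det(a_1,\dots,a_{m-1},N)=J$.
\item[$(\beta)$] There are $m+1$ elements of $N$ whose maximal minors generate $J$.
\end{enumerate}
If $\mu(J)\le2$, then $(\alpha)$ holds.
\end{Lemma}
\begin{proof}
We may assume $m\ge2$. Each $\lambda\in(J/\cm J)^*$ defines an alternating $m$-form $\omega_\lambda=\lambda\circ\det$ on $N/\cm N$. The map $\lambda\mapsto\omega_\lambda$ is linear and injective.

Fix a tuple $u$ of $m-2$ elements of $N$, and write $[ab]=\det(a,b,u)$. Then
\[
[ab][ce]-[ac][be]+[ae][bc]=0 .
\]
Since $J$ has no short relations, this identity already holds in $\Sym^2(J/\cm J)$. So each $\omega=\omega_\lambda$ satisfies all these three-term identities.

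This implies that $\omega$ is decomposable, cf.\ \cite{EM,KPRS}. Here is the argument. For $\omega\ne0$, choose a basis such that $\omega(e_1,\dots,e_m)=1$, and such that replacing one of these $m$ vectors by any other basis vector gives zero. Suppose $\omega\ne e_1^*\wedge\dots\wedge e_m^*$. Take the least $t\ge2$ for which replacing $t$ of them by vectors outside $\{e_1,\dots,e_m\}$ gives a non-zero value. Say $e_1,\dots,e_t$ are replaced by $e_1',\dots,e_t'$. Put
\[
u=(e_3+e'_3,\dots,e_t+e'_t,e_{t+1},\dots,e_m).
\]
For $(a,b,c,e)=(e_1,e_2,e_1',e_2')$, the first term of the identity is non-zero and the other two vanish. This is a contradiction.

So the $\omega_\lambda$ form a linear space of decomposable forms. Any two of the corresponding $m$-planes in $(N/\cm N)^*$ meet in dimension at least $m-1$. Hence they all contain one $(m-1)$-plane, or they all lie in one $(m+1)$-plane. If the linear space has dimension at most two, the first case occurs.

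Choose elements of $N$ that are dual to a basis of this plane. In either case, no non-zero $\lambda$ kills all the minors named in $(\alpha)$, respectively $(\beta)$. Nakayama's lemma finishes the proof.
\end{proof}

\begin{Lemma}\label{alpha}
Suppose $(\alpha)$ holds and $J=hJ'$, where $h$ is a non-zero divisor and $J'$ is the unit ideal or has grade at least two. Then $M$ is strict.
\end{Lemma}
\begin{proof}
By the grade assumption, $J:J=T$ in the total ring of fractions.

Let $v\in T^m$ satisfy $\theta(v)=0$. After subtracting an element of $N$, we may assume $\det(a_1,\dots,a_{m-1},v)=0$. Since $J$ contains a non-zero divisor, Cramer's rule gives $v=\sum c_la_l$, with $c_l$ in the total ring of fractions. For $b\in N$, substitute $v$ for $a_l$ in $\det(a_1,\dots,a_{m-1},b)$. The result lies in $J$, so $c_lJ\subseteq J$. Hence $c_l\in T$ and $v\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
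Write $\cj=h\cj'$, where $\cj'$ is the unit ideal or has height at least two. Put $J=\cj T$. By flatness, $\cj'T$ is the unit ideal or has grade at least two. The graded rings $\bigoplus\cj^a/\cm\cj^a$ and $\bigoplus J^a/\cm J^a$ coincide, so $J$ has no short relations.

Let $\Fitt_0M=J$. In case $(\alpha)$, apply Lemma \ref{alpha}. In case $(\beta)$, $M$ is a quotient of $M'=\coker C$, where $C$ has size $m\times(m+1)$ and $\Fitt_0M'=J$. It is enough to show that $M'$ is strict, for then $M=M'$.

The signed maximal minors of $C$ form a column $h\delta$, and the entries of $\delta$ generate $\cj'T$. By the Buchsbaum--Eisenbud criterion \cite[\S1.4]{BH}, the sequence
\begin{equation}\label{res}
0\to T\xrightarrow{\ \delta\ }T^{m+1}\xrightarrow{\ C\ }T^m\to M'\to0
\end{equation}
is exact. So every associated prime $\cq$ of $M'$ satisfies $\operatorname{depth}T_\cq\le2$. By flatness, $\cq\cap S$ has height at most two.

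Hence $\cj'T_\cq$ is the unit ideal or is generated by a regular sequence of length two. Thus $J_\cq$ has at most two generators and no short relations. By Lemmas \ref{types} and \ref{alpha}, $M'_\cq$ is strict. So $\ker\theta$ vanishes at all the associated primes of $M'$, and therefore it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $0\to F_1\to F_0\to\cj\to0$ be the Hilbert--Burch resolution. Suppose first that $\cj$ is generically a complete intersection. The complex
\[
0\to\textstyle\bigwedge^2F_1\to F_1\otimes F_0\to\Sym^2F_0\to\Sym^2\cj\to0
\]
is exact at the primes of height at most one, hence exact. So the associated primes of $\Sym^2\cj$ have height at most two. At such primes $\cj$ is the unit ideal or a complete intersection, and $\Sym^2\cj$ is torsion-free. Thus $\Sym^2\cj=\cj^2$. There are no short relations, and part 1 applies.

Conversely, suppose $\cj$ is strict. The canonical module $\omega=\coker(F_0^*\to F_1^*)$ has Fitting ideal $\cj$. So $\theta$ embeds it in a free $S/\cj$-module. At a minimal prime $\cp$ of $\cj$, the module $\omega_\cp$ is injective over $(S/\cj)_\cp$. It is therefore a direct summand of a free module, hence free of rank one. So the minimal resolution of $\cj_\cp$ has one relation and two generators.
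\end{proof}

\subsection{Radical ideals generated by quadrics}
\begin{proof}[Proof of Theorem \ref{B}(3)]
A minimal presentation matrix $C$ with the ideal of maximal minors $\cj$ has at most two rows. Cyclic modules are strict, so assume it has two. Let $L$ be the linear part of $C$, with columns $L_j$. Comparing quadratic parts shows that the $2$-minors of $L$ generate $\cj$.

It is enough to prove the following claim: \emph{a homogeneous column $v$ with $\det(v,L_j)\in\cj$ for all $j$ lies in $\im L$.} Indeed, the claim applies to the leading form of any column killed by the adjoint map of $C$. Subtracting elements of $\im C$ repeatedly puts that column in $\bigcap_e(\im C+\cm^eS^2)=\im C$.

To prove the claim, expand $v$ in the variables that do not occur in $L$. This lets us assume that the entries of $L$ span the space $V$ of linear forms. Let $e=\deg v$. If $e=0$ then $v=0$, since otherwise all the $L_j$ would be proportional to $v$. So let $e\ge1$.

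By the Kronecker--Weierstrass normal form, see \cite{CJ}, $L$ is equivalent to a concatenation of zero columns and of scroll, Jordan and nilpotent blocks in disjoint variables. A nilpotent block, or a Jordan block of length at least two, has the square of a variable among its minors. This is impossible, as $\cj$ is radical and contains no linear form. Discard the zero columns. On $\P^1$, with coordinates $(s:t)$, the row $(s,t)L$ then defines an exact sequence
\[
0\to\cO(-1)^n\to V\otimes\cO\to\cF\to0 .
\]
Here $\cF$ is a direct sum of line bundles, one for each scroll block, and of residue fields of points, one for each Jordan block.

Consider the presentation
\[
0\to\mathcal K\to\cO^n\otimes\Sym^{e-1}V\to\cO(1)\otimes\Sym^eV\to\Sym^e\cF\otimes\cO(1)\to0 .
\]
The Koszul relations give a generically surjective map to $\mathcal K$ from a sum of copies of $\cO(-1)$. So $H^1(\mathcal K)=0$. Hence $v\in\im L$ iff the section $(s,t)v$ maps to zero in $\Sym^e\cF\otimes\cO(1)$.

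This last sheaf is again a sum of line bundles and residue fields. So vanishing can be checked in the fibres. That is, we need $(s,t)v(x)=0$ whenever $(s,t)L(x)=0$ and $x\ne0$. For such $x$ the matrix $L(x)$ has rank one, so $x\in V(\cj)$. Then $v(x)$ is a multiple of a non-zero column of $L(x)$, as required.
\end{proof}

\subsection{A prime ideal that is not strict}
\begin{proof}[Proof of Theorem \ref{B}(4)]
Let $\dim V=12$ and $P=\Sym V$. On $\P^{11}=\operatorname{Proj}P$ consider the bundle $U=\Omega^2(3)$. It has rank $55$, and $H^0(U)=\bigwedge^3V$. Write $H^i_*$ for the sum of the cohomology groups of all twists. Then $H^1_*(U)=0$.

The bundle $\bigwedge^2U$ is the Schur power $S_{(2,1,1)}(\Omega(1))$ twisted by $\cO(2)$. By Bott's theorem \cite[Chapter 4]{We}, $H^0((\bigwedge^2U)(t))$ is the irreducible representation $S_{(t+2,2,1,1)}V$ for $t\ge0$, and is zero for $t<0$. A non-zero equivariant map to an irreducible representation is surjective. Hence the $P$-module $H^0_*(\bigwedge^2U)$ is generated by the image of $\bigwedge^2(\bigwedge^3V)$. The subrepresentation $\bigwedge^6V\subset\bigwedge^2(\bigwedge^3V)$ maps to zero.

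{\bf Step 1. A redundant section.} Let $\xi=\xi_1+\dots+\xi_4\in\bigwedge^3V^*$, where the $\xi_i$ are the products of four disjoint triples of basis vectors. Put $H=\ker\xi\subset\bigwedge^3V$.

The complex $(\bigwedge V^*,\xi\wedge)$ is the tensor product of four complexes, each with cohomology in degrees $1$ and $2$ only. So it is exact in degree $3$. In other words, for $\eta\in\bigwedge^3V^*$, the equality $\xi\eta=0$ in $\bigwedge^6V^*$ forces $\eta\in k\xi$. Dually,
\[
\textstyle\bigwedge^2H+\bigwedge^6V=\bigwedge^2(\bigwedge^3V).
\]
Thus $\bigwedge^2H$ already generates $H^0_*(\bigwedge^2U)$. In particular, $H$ generates $U$.

{\bf Step 2. Reduction to rank three.} Take $52$ general sections from $H$ and put $\cW=U/\cO^{52}$. This sheaf has rank three and is locally free outside a set of codimension at least four. The complex
\[
0\to\Sym^2(\cO^{52})\to\cO^{52}\otimes U\to\textstyle\bigwedge^2U\to\bigwedge^2\cW\to0
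\]
is exact outside this set, hence exact. At the points of this set both $\cW$ and $\bigwedge^2\cW$ have depth at least two. So they are reflexive, and $\bigwedge^2\cW$ is a twist of $\cW^*$.

Since $H^1_*(U)=H^2_*(\cO)=0$, the map $H^0_*(\bigwedge^2U)\to H^0_*(\bigwedge^2\cW)$ is surjective. So the reflexive module
\[
D=H^0_*(\cW^*)\cong H^0_*(\textstyle\bigwedge^2\cW)
\]
is generated by the image of $\bigwedge^2H$. Choose generators $\varphi_1,\dots,\varphi_q$ of $D$, all of the same degree.

{\bf Step 3. The ideal.} Adjoin variables $t_l,t'_l$ to $P$, and call the resulting ring $P'$. Put $\varphi=\sum t_l\varphi_l$ and $\varphi'=\sum t'_l\varphi_l$. For $w\in\bigwedge^3V$, let $c(w)$ be the column $(\varphi(w),\varphi'(w))^T$. Let $C$ be the matrix with columns $c(w)$, where $w$ runs over a basis of $H$. Let $v=c(w_0)$, for some $w_0\notin H$.

The $2$-minors of $C$ and of $(C\ v)$ generate the same ideal $\cj$. Indeed, by Step 2 both generate the image of the map $D\otimes P'\to P'$ given by $\psi\mapsto\psi\wedge\varphi\wedge\varphi'$.

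On the other hand, $v\notin\im C$. Otherwise, by degree, $c(w)=0$ for some $w\notin H$. Then all the $\varphi_l$ kill $w$, so $w$ maps to zero in the torsion-free sheaf $\cW$. This puts $w$ in $H^0(\cO^{52})\subseteq H$, a contradiction.

{\bf Step 4. Primality.} Consider the open subset of $\Spec P$ where $D$ is locally free. Over it, $\varphi$ and $\varphi'$ are locally the rows of a generic $2\times3$ matrix. So there $V(\cj)$ is integral of codimension two, and the surjection
\[
D'=(D\otimes P')/(\varphi,\varphi')\to\cj
\]
is bijective.

A prime $\cq\subset P'$ over the complement has height at least four, and $D\otimes P'$ has depth at least two at $\cq$. Hence $D'$ has depth at least two at $\cq$. It follows that $D'$ is torsion-free, that $D'\cong\cj$, and that $\cq$ is not associated to $P'/\cj$. Therefore $\cj$ is prime.

Everything is homogeneous. So primality, and the relation $v\notin\im C$, persist in the completion $S$ of $P'$.
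\end{proof}

\section{Transversal ideals}\label{transv}
\subsection{Preparations}
Let $J_1,\dots,J_r\subset R$ be transversal. For a set of indices $\Sigma$, let $Z_\Sigma$ be the fibre product over $\Spec R$ of the blow-ups of the $J_j$ with $j\in\Sigma$.

\begin{Lemma}\label{tower}
Let $i\notin\Sigma$. Let $X$ be either $Z_\Sigma$ or its subscheme $V(J_j)$, for some $j\ne i$. Then:
\begin{enumerate}
\item $\Tor^R_{>0}(\cO_X,R/J_i^a)=0$ for all $a$.
\item The base change $\pi:X'\to X$ of the blow-up of $J_i$ is the blow-up of $J_i\cO_X$, and $\pi_*\cO_{X'}=\cO_X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Over $R$, the vanishing of $\Tor_1$ implies the vanishing of all higher $\Tor$ \cite{Au}. So transversality implies that a derived tensor product of modules $R/J_j^{a_j}$, with distinct indices $j$, has no higher homology. By the long exact sequences, any factor may be replaced by $J_j^a$ or by $J_j^a/J_j^{a+1}$.

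An affine chart of the blow-up of $J_j$ has as its ring a direct limit of the modules $J_j^a$. The exceptional divisor in this chart has as its ring a direct limit of the modules $J_j^a/J_j^{a+1}$. This proves part 1.

2. By part 1, $J_i^a\otimes\cO_X=J_i^a\cO_X$, which gives the first assertion. Also, a finite free resolution of $R/J_i$ stays exact on $X$, and its Euler characteristic is zero. By the Auslander--Buchsbaum formula, $J_i\cO_X$ is the unit ideal at points of depth zero, and is invertible at points of depth one.

Thus, locally on $X$, a section of $\pi_*\cO_{X'}$ is a fraction $b/g$ with $g$ a non-zero divisor, and it is regular at all points of depth one. These include the associated points of $\cO_X/(g)$. So $g$ divides $b$.
\end{proof}

The same $\Tor$ vanishing gives $\bigotimes J_i=\prod J_i$. By part 2, for $j\in\Sigma$ the ideal $J_j$ is locally generated on $Z_\Sigma$ by a non-zero divisor $f_j$, and $f_j$ is regular modulo $J_l$ for each $l\ne j$.

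\subsection{Direct sums of cyclic modules}
\begin{proof}[Proof of Theorem \ref{C}]
Let $Z=Z_{\{1,\dots,r\}}$. By Lemma \ref{square}, $M_Z=\bigoplus\cM_j$, where $\cM_j=0:J_j$ has Fitting ideal $J_j\cO_Z$. Each $\cM_j$ is non-zero at every closed point.

In both parts of the proof we fix an index $i$, and let $Z'$ be the fibre product with the $i$-th factor omitted. Take a closed point $z\in Z$, and let $T$ be the local ring of $Z'$ at the image of $z$. Put $J=J_iT$ and $f=\prod_{j\ne i}f_j\in T$. Write $M\otimes T=T^m/N$. This module has $\Fitt_0=fJ$ and $\Fitt_1\subseteq(f)+J$.

{\bf Case (a).} Here $\mu(M)=r$, and each $\cM_j$ is locally cyclic. The closed fibre of $Z$ is a product of connected projective schemes. On its reduction, the projections onto the $\cM_j$ are therefore constant endomorphisms of $M/\cm M$. So we can choose generators $e_1,\dots,e_r$ of $M$ such that $e_j$ spans the fibre of $\cM_j$ at every closed point.

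We get surjections $\phi_j:M_Z\to\cM_j\cong\cO_Z/J_j\cO_Z$, normalized by $\phi_j(e_j)=1$. For $l\ne j$, the function $\phi_j(e_l)$ vanishes at the closed points.

By Lemma \ref{tower}, the maps $\phi_j$ with $j\ne i$ descend to $Z'$. They give a surjection $M\otimes T\to\bigoplus_{j\ne i}T/(f_j)$. As in Step 3 of \S\ref{sufficiency}, its kernel $L$ has Fitting ideal $J$ and pulls back to $\cM_i$ at $z$. So $L\cong T/J$. Cyclic modules are strict, so Lemma \ref{split} gives $M\otimes T=L\oplus(0:f)$. Moreover $L=0:J$, since $J$ contains an element regular on each $T/(f_j)$.

Thus $0:J_i$ is a direct summand of $M_{Z'}$, with complement $0:\prod_{j\ne i}J_j$. It is generated by the projection of $e_i$, so it is isomorphic to $\cO_{Z'}/J_i\cO_{Z'}$. Applying Lemma \ref{tower} repeatedly, we obtain a map
\[
\psi_i:M\to H^0(Z',\cO/J_i\cO)=R/J_i,\qquad \psi_i(e_l)\equiv\delta_{il}\pmod\cm .
\]
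Now let $i$ vary. By Lemma \ref{cover}, $(\psi_i):M\to\bigoplus R/J_i$ is an isomorphism.

{\bf Case (b).} By case (a), it is enough to show that each $\cM_i$ is cyclic at $z$.

By Lemma \ref{tower}(1), the ideal $fJ$ has no short relations. Also, minimal resolutions of the localizations of $R/J_i$ stay minimal resolutions after base change to the localizations of $T$. Their lengths are at least three, so $J$ has grade at least three. Apply Lemma \ref{types} to $M\otimes T$.

Suppose $(\beta)$ holds. By the resolution \eqref{res}, with $h=f$, the module $M\otimes T$ is a quotient of a module $M'$ that has projective dimension at most two and is killed by $fJ$. No associated prime of $M'$ contains $J$, so $fM'=0$. Then $f^m\in fJ\subseteq J$. This is impossible, as $f$ is regular on $T/J$.

So $(\alpha)$ holds. Write $a=(a_1,\dots,a_{m-1})$. Choose $b_l\in N$ with $\det(a,b_l)=fg_l$, where the $g_l$ generate $J$. By Lemma \ref{alpha}, the submodule spanned by the $a_j$ and the $b_l$ has strict cokernel. So it equals $N$. Cramer's rule, divided by $f$, gives
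\[
g_lb_{l'}-g_{l'}b_l=\sum_j\gamma^j_{ll'}a_j,\qquad\gamma^j_{ll'}\in T .
\]
The $a_j$ are linearly independent, so each $\gamma^j$ is a $2$-cocycle in the Koszul complex of $(g_l)$. Koszul cohomology vanishes in degrees below the grade. Hence, after adding combinations of the $a_j$ to the $b_l$, we may assume that $\gamma^j=0$. By the vanishing in degree one, $b_l=g_lb$ for some $b\in T^m$.

Now $a_1,\dots,a_{m-1},b$ span a free module $K\supseteq N$ with determinant $f$, and $K/N\cong T/J$. By Lemma \ref{split}, $M\otimes T\cong T/J\oplus(0:f)$. At $z$ the second summand maps to zero in $\cM_i$, because $f$ is regular on $\cM_i$. So $\cM_i$ is cyclic.
\end{proof}

\section{Some applications}
\begin{Corollary}
Let $J_1,\dots,J_r$ be in separated variables. Suppose each $\cj_i$ is of one of the following kinds:
\begin{itemize}
\item a complete intersection, or an ideal not contained in $\cm^2$;
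\item a radical ideal generated by quadratic forms;
\item a radical Cohen--Macaulay ideal of height two;
\item an ideal of height at least three without short relations.
\end{itemize}
Then a matrix of any size is equivalent to a block-diagonal one, with blocks corresponding to $J_1,\dots,J_r$, iff \eqref{star} holds.
\end{Corollary}
\begin{proof}
A module whose Fitting ideal is not contained in $\cm^2$ is cyclic, hence strict. The other ideals are strict by Theorem \ref{B}. Apply Theorem \ref{A}.
\end{proof}

The second kind includes the ideals of the cones over Segre varieties, Veronese varieties and Grassmannians, and all edge ideals of graphs. The third includes all reduced space curve singularities. The fourth includes every ideal of height at least three that is generated by forms of one degree whose pairwise products, squares included, are linearly independent. An example is $(x^3,y^3,z^3,xyz)$.

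\begin{Corollary}
Fix $2\le r\le m\le n$. Condition \eqref{star} implies decomposability for all $m\times n$ matrices and all ideals in separated variables iff $m=r$ or $m=n$.
\end{Corollary}
\begin{proof}
For $m=r$, use Theorem \ref{A} with $d=1$. For $m=n$ the product $\prod J_i=\bigotimes J_i$ is principal. So every $J_i$ is principal, and Lemma \ref{square} applies.

Now let $r<m<n$, and put $d=m-r+1\ge2$. Let $C$ be the $d\times(d+1)$ matrix with $x$ on the diagonal, $y$ just above it, and zeros elsewhere. Let $v=(y,0,\dots,0)^T$. Then $v\notin\im C$, while both $C$ and $(C\ v)$ have the ideal of maximal minors $(x,y)^d$. Construction \eqref{bad}, with $J_j=(z_j)$ for $j\ge2$, gives a counterexample of size $m\times(m+1)$. Add zero columns to reach size $m\times n$.
\end{proof}

\begin{Example}\label{axes}
In $k[[x,y,z]]$ take the three coordinate axes, $J_1=(xy,xz,yz)$, and the plane $J_2=(f)$, where $f=x+y+z$. Both ideals are radical and strict, and $J_1\cap J_2=J_1J_2$. The matrix
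\[
\begin{pmatrix}C&v\\0&f\end{pmatrix},\qquad C=\begin{pmatrix}x&0&z\\0&y&z\end{pmatrix},\qquad v=\begin{pmatrix}y\\0\end{pmatrix},
\]
satisfies \eqref{star}, because $J_1+J_2\supseteq\cm^2$. If its cokernel decomposed, the argument of \S\ref{necessity} would give $v\in\im C+fR^2$. A comparison of linear terms shows that this is false. So the assumption on the relative position in Theorem \ref{A} cannot be reduced to $J_1\cap J_2=J_1J_2$, with strictness required only in $R$.
\end{Example}

\end{document}
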